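\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\mathbf c}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[Double curves and idempotent matrices]
{Double curves of immersed spheres and idempotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kalm\'ar's characterization of the
systems of circle pairs in $S^2$ which are the double curves of a generic
immersion into $\R^3$. The condition says that the interlacement matrix is
idempotent over $\Z_2$ for some choice of its diagonal. Necessity follows from
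the checkerboard coloring of the complement of the immersed sphere. For
sufficiency, we expand a determinant to find an embedded sphere on which all the
double curves can be created at once. The proof uses neither Lippner's
realizability criterion nor local complementation.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to explain, as directly as possible, which systems of circles occur as
the self-intersection of a sphere immersed in $\R^3$ without triple points.
The same question for closed plane curves is the Gauss code problem, which
Rosenstiehl \cite{Ro76} solved in terms of interlacement. Kalm\'ar \cite{Ka16}
proved the corresponding theorem for spheres, and we give a simpler proof of his
result.

\subsection*{Paired trees and realization}

Let $k\geq 1$, and let $C\subset S^2$ be the union of $2k$ disjoint smooth
circles, grouped into pairs $\cp_j=\{C_j,C_j'\}$, $1\leq j\leq k$. We call $C$
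\emph{realizable} if some generic immersion $f\co S^2\to\R^3$ without triple
points has multiple point set $C$ and satisfies $f(C_j)=f(C_j')$ for all $j$.

The circles cut $S^2$ into $2k+1$ compact \emph{regions}, each a sphere with
holes. Taking the regions as vertices and the circles as edges, we get a tree with
paired edges, the \emph{paired tree} of $C$. Conversely, a closed surface glued
from spheres with holes in the pattern of a tree is a sphere, and the tree
determines its system of circles up to diffeomorphism. So realizability depends
only on the paired tree.

\subsection*{Interlacement of circle pairs}

Write $A_j$ for the annulus bounded by $C_j$ and $C_j'$. The following relation,
which need not be symmetric, comes from \cite{Ka16}.

\begin{defn}[Interlacement]\label{interlacement}
We write $\cp_i\Subset\cp_j$ if $i\neq j$ and a generic arc in $A_j$ from $C_j$ to
$C_j'$ crosses $C_i\cup C_i'$ an odd number of times.
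\end{defn}

\begin{rem}\label{reform}
Let $i\neq j$. Counting the crossings with $C_i$ and $C_i'$ separately, or
together as crossings with $\partial A_i$, we see that $\cp_i\Subset\cp_j$ is
equivalent to each of the following:
\begin{enumerate}[(a)]
\item exactly one of $C_i,C_i'$ separates $C_j$ from $C_j'$;
\item exactly one of $C_j,C_j'$ lies in $A_i$.
\end{enumerate}
\end{rem}

\subsection*{Characterizing realizable paired trees}

Lippner \cite{Li04} showed that a paired tree is realizable if and only if the
linking graph obtained after $k$ successive double switches is bipartite.
Kalm\'ar's proof starts from this theorem. Following the approach of de Fraysseix
and Ossona de Mendez \cite{FO99} to plane curves, it shows by a case analysis that
a double switch acts on the interlacement graph as a directed local
complementation. It then computes that the interlacement condition is preserved by
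this operation in both directions. We know of no other proof; the recent paper
\cite{Se25} also refers to \cite{Li04,Ka16} for the classification.

We use none of these three steps. Instead we give the condition a geometric
meaning: every mod $2$ cycle made of regions is the sum of a ``black'' cycle and
a ``white'' cycle. For an immersed sphere this holds because the cycle bounds in
$\R^3$. Conversely, a few lines of linear algebra turn this decomposition into a
construction of the immersion.

Several ingredients come from earlier work. Shtylla, Traldi and Zulli \cite{STZ09}
restated Rosenstiehl's condition as the idempotence of a matrix. They also
sketched how, for plane curves, the checkerboard coloring produces the
corresponding splitting of a vector space. Related linear algebra for curves
appears in \cite{CR01,LS03}. Treating the three pairings at a crossing as vectors
with sum zero is familiar from Bouchet's isotropic systems \cite{Bou87}.
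Resolving all crossings so as to leave one embedded curve is Dehn's idea
\cite{De36}, and Lippner's double switches are its counterpart for spheres.
Finally, Proposition~\ref{annuli} is a special case of Avvakumov's Embedding
Extension Theorem \cite{Av12}, and we include a proof of it by tubing. Our
contribution is the criterion of Theorem~\ref{splitting} and its direct proof in
both directions.

Section~2 states the results. In Section~3 we introduce the space of cycles and
reduce the main theorem to Theorem~\ref{splitting}, which is proved in Section~4.
Section~5 constructs the annuli needed there.

\section{Main results}

Let $[\cp_i,\cp_j]$ denote the set of pairs $\cp_m$ with $\cp_i\Subset\cp_m$ and
$\cp_m\Subset\cp_j$. The classes of a bipartition are allowed to be empty.

\begin{thm}[Main theorem, {\cite[Theorem~2.1]{Ka16}}]\label{main}
The system $C$ is realizable if and only if $\{1,\ldots,k\}$ has a bipartition
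with the following property. For all $i,j$, not necessarily distinct,
$[\cp_i,\cp_j]$ has an odd number of elements exactly when
\begin{enumerate}[\rm (i)]
\item $i$ and $j$ lie in the same class, and
\item $\cp_i\Subset\cp_j$.
\end{enumerate}
\end{thm}

Define the \emph{interlacement matrix} $L\in\Z_2^{k\times k}$ by putting
$L_{ij}=1$ if and only if $\cp_i\Subset\cp_j$. Encode a bipartition by a diagonal
matrix $D$ with entries $d_1,\ldots,d_k\in\Z_2$. The property in
Theorem~\ref{main} then reads
\[
(L^2)_{ij}=L_{ij}(1+d_i+d_j)\qquad\text{for all } i,j,
\]
that is, $L^2=L+DL+LD$. Since $(L+D)^2=L^2+DL+LD+D$, Theorem~\ref{main} is
equivalent to the following statement.

\begin{thm}\label{matrix}
The system $C$ is realizable if and only if $L+D$ is idempotent for some diagonal
matrix $D$ over $\Z_2$.
\end{thm}

\section{Proof of Main theorem}

Cut $S^2$ along $C$. The regions have $4k$ boundary circles altogether, which we
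call \emph{sides}. Let $Q_j$ be the set of the four sides coming from $C_j$ and
$C_j'$.

\begin{defn}[States]
A \emph{coupling} of $Q_j$ is one of its three partitions into two
\emph{couples}. A \emph{state} $t=(t_1,\ldots,t_k)$ is a choice of a coupling
$t_j$ of each $Q_j$. Gluing together the two sides in every couple, by any
diffeomorphisms, gives a closed surface $\Sigma_t$ with $k$ pairs of circles on
it. We denote by $s$ the state which restores the original sphere. Two states
$b,w$ are \emph{complementary} if $s_j,b_j,w_j$ are the three different couplings
of $Q_j$ for every $j$.
\end{defn}

Given a function $x$ from the set of regions to $\Z_2$, we assign to each side the
value of $x$ on the region to which that side belongs.

\begin{defn}[Cycles]
The function $x$ is a \emph{cycle} if its four values on $Q_j$ add up to zero for
every $j$. Let $V$ be the vector space of cycles modulo the constant functions.
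\end{defn}

A cycle $x$ has the same sum over the two couples of a coupling $t_j$, and we
denote this sum by $t_j(x)$. In this way a coupling gives a linear functional on
$V$, and a state gives a linear map $t\co V\to\Z_2^k$. If $b,w$ are complementary,
then
\begin{equation}\label{three}
s_j+b_j+w_j=0,
\end{equation}
because for three of the four values $\xi_1,\xi_2,\xi_3$ we have
$(\xi_1+\xi_2)+(\xi_1+\xi_3)+(\xi_2+\xi_3)=0$.

\begin{lem}\label{basis}
The surface $\Sigma_t$ is a sphere if and only if $t\co V\to\Z_2^k$ is an
isomorphism. In that case, let $y_i$ be the indicator function of the annulus
bounded by the $i$-th pair of $\Sigma_t$. Then
\begin{enumerate}[\rm (1)]
\item $y_1,\ldots,y_k$ is the basis of $V$ dual to $t_1,\ldots,t_k$;
\item if $i\neq j$ and $r_j\neq t_j$ is another coupling of $Q_j$, then
$r_j(y_i)=1$ if and only if the $i$-th pair of $\Sigma_t$ is in the relation
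$\Subset$ to the $j$-th pair.
\end{enumerate}
\end{lem}

\begin{proof}
The cycles killed by $t$ are exactly the functions which are constant on each
component of $\Sigma_t$. So $t$ is injective on $V$ if and only if $\Sigma_t$ is
connected. In that case the $2k+1$ regions are glued along $2k$ circles in the
pattern of a tree, so $\Sigma_t$ is a sphere. The function $y_i$ jumps across the
two circles of the $i$-th pair and across no other circle. Hence it is a cycle and
$t_j(y_i)=\delta_{ij}$. This shows that $t$ is also onto, and proves (1).

A couple of $r_j$ contains one side of each circle of the $j$-th pair. So for
$i\neq j$ we have $r_j(y_i)=1$ if and only if exactly one of these circles lies in
the $i$-th annulus. Now (2) is Remark~\ref{reform}(b).
\end{proof}

In particular $s$ is an isomorphism. The following criterion is proved in the next
section.

\begin{thm}\label{splitting}
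The system $C$ is realizable if and only if there are complementary states $b,w$
with $V=\ker b+\ker w$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{matrix}]
Let $x_i$ be the indicator function of $A_i$. We use the basis $x_1,\ldots,x_k$ to
write the elements of $V$ as row vectors, so that $s$ has the identity matrix $I$.
Let $b,w$ be complementary. The matrix of $b$ is $P=(b_j(x_i))_{i,j}$, and by
(\ref{three}) the matrix of $w$ is $P+I$.

By Lemma~\ref{basis}(2), $P$ agrees with $L$ off the diagonal. Interchanging $b_j$
and $w_j$ changes $P_{jj}$ and no other entry. So the matrices $P$ arising from
complementary states are precisely the matrices $L+D$ with $D$ diagonal.

It remains to note that $\ker P+\ker(P+I)=\Z_2^k$ if and only if $P^2=P$. Indeed,
$P(P+I)$ kills both kernels, so it is zero if they span. Conversely, if $P^2=P$,
then $v=v(P+I)+vP$ is the required decomposition of a vector $v$. Thus
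Theorem~\ref{splitting} implies Theorem~\ref{matrix}, and with it
Theorem~\ref{main}.
\end{proof}

\section{Checkerboard colorings and regluing}

In this section we prove Theorem~\ref{splitting}. We use the standard fact that a
compact connected surface $F$ properly embedded in a $3$-ball cuts the ball into
two parts. Two points of the boundary sphere off $\partial F$ lie in the same part
if and only if a generic path between them in the sphere crosses $\partial F$ an
even number of times. We also need the following proposition, whose proof is given
in Section~5.

\begin{prop}\label{annuli}
Let $\cp_1,\ldots,\cp_m$ be disjoint circle pairs on the boundary of a $3$-ball,
such that $\cp_i\Subset\cp_j$ holds for no $i,j$. Then the ball contains disjoint
properly embedded smooth annuli $F_1,\ldots,F_m$ with
$\partial F_j=C_j\cup C_j'$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{splitting}]
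\emph{Necessity.} Let $f$ realize $C$, and call the components of $\R^3-f(S^2)$
\emph{chambers}. For a cycle $x$, the images of the regions with $x=1$ form a mod
$2$ cycle in $\R^3$, since an even number of half-sheets meet along each double
curve. As $H_2(\R^3;\Z_2)=0$, this cycle bounds. In other words, there is a
$\Z_2$-valued function $\varphi_x$ on the chambers which jumps by $x(R)$ across
$f(R)$, for every region $R$.

Taking $x\equiv1$, we obtain a checkerboard coloring of the chambers. Since a
region $R$ has connected interior, $f(R)$ lies between one black chamber
$\beta(R)$ and one white chamber $\omega(R)$. Therefore every cycle $x$ satisfies
\begin{equation}\label{decomp}
x=\varphi_x\circ\beta+\varphi_x\circ\omega .
\end{equation}

A small disc transverse to the double curve $f(C_j)$ meets $f(S^2)$ in a cross.
Its four arms correspond to the elements of $Q_j$, and $s_j$ couples opposite
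arms. The four quadrants are alternately black and white. Let $b_j$ couple the
arms which bound a common black quadrant, and let $w_j$ couple those which bound a
common white quadrant. The states $b,w$ are complementary. The first summand in
(\ref{decomp}) has equal values on the two sides of each couple of $b$, so it is a
cycle in $\ker b$. Likewise the second summand is a cycle in $\ker w$. Hence
$V=\ker b+\ker w$.

\medskip
\emph{Sufficiency.} Let $b,w$ be complementary states with $V=\ker b+\ker w$.

\smallskip
\emph{Step 1: a new sphere.} Fix a basis of $V$. By (\ref{three}) and the
multilinearity of the determinant,
\[
1=\det(s_1,\ldots,s_k)=\det(b_1+w_1,\ldots,b_k+w_k)
 =\sum_{t}\det(t_1,\ldots,t_k),
\]
where $t$ runs over the states with $t_j\in\{b_j,w_j\}$ for all $j$. So one of
these states $t$ is an isomorphism, and $\Sigma_t$ is a sphere by
Lemma~\ref{basis}. Let $y_1,\ldots,y_k$ be the basis given by that lemma, and put
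\[
J_b=\{j: t_j=b_j\},\qquad J_w=\{j: t_j=w_j\}.
\]

\smallskip
\emph{Step 2: disjoint annuli.} We claim that
\begin{equation}\label{key}
w(y_i)=0\ \text{ for } i\in J_b,\qquad b(y_i)=0\ \text{ for } i\in J_w.
\end{equation}
By symmetry we may take $i\in J_b$. Write $y_i=y'+y''$ with $b(y')=0$ and
$w(y'')=0$. For $j\in J_b$ we have $t_j(y')=b_j(y')=0$. For $j\in J_w$ we have
$j\neq i$, so $t_j(y')=t_j(y_i)+w_j(y'')=0$. Since $t$ is injective, $y'=0$ in
$V$. Thus $y_i=y''$, which proves (\ref{key}).

By (\ref{key}) and Lemma~\ref{basis}(2), the relation $\Subset$ never holds
between two pairs of $\Sigma_t$ indexed by $J_b$, nor between two pairs indexed by
$J_w$. Identify $\Sigma_t$ with the equator of $S^3$. Apply
Proposition~\ref{annuli} to the first family in one hemisphere and to the second
family in the other. We get disjoint annuli $F_1,\ldots,F_k$, where $F_j$ meets
$\Sigma_t$ exactly in its boundary, the $j$-th pair.

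\smallskip
\emph{Step 3: the immersion.} Choose disjoint product neighborhoods
$S^1\times[-1,1]^2$ of the annuli, each in its own hemisphere. We do this so that
$F_j$ is $S^1$ times the horizontal midline of the square, and $\Sigma_t$ meets the
neighborhood in $S^1$ times the two vertical edges. The four halves of these edges
give collars of the four sides in $Q_j$, so we can label these sides by the corners
of the square.

In each neighborhood, replace the two vertical edges by the two diagonals, and
round off the creases at the corners; see Figure~\ref{cross}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[very thick] (-1,-1.5)--(-1,1.5);
\draw[very thick] (1,-1.5)--(1,1.5);
\draw[dashed] (-1,0)--(1,0);
\node[above] at (0,0) {$F_j$};
\node[left] at (-1,1) {$1$};   \node[right] at (1,1) {$1$};
\node[left] at (-1,-1) {$0$};  \node[right] at (1,-1) {$0$};
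\draw[->] (2.3,0)--(3.7,0);
\draw[dotted] (5,-1) rectangle (7,1);
\draw[very thick, rounded corners] (5,-1.5)--(5,-1)--(7,1)--(7,1.5);
\draw[very thick, rounded corners] (7,-1.5)--(7,-1)--(5,1)--(5,1.5);
\node[left] at (5,1) {$1$};    \node[right] at (7,1) {$1$};
\node[left] at (5,-1) {$0$};   \node[right] at (7,-1) {$0$};
\end{tikzpicture}
\caption{Creating a double curve along $F_j$. The picture is to be multiplied by
$S^1$. The labels are the values of $y_j$.}
\label{cross}
\end{figure}

The result is a generically immersed closed surface in $S^3$ with $k$ double
curves and no triple points. Deleting a point off the surface, we regard it as
lying in $\R^3$. Cutting it along the double curves gives back the original
regions, since we have only replaced each half-edge by the half-diagonal from the
same corner. So the immersed surface is $\Sigma_r$, where $r_j$ couples opposite
corners of the $j$-th square. In particular $r_j\neq t_j$.

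We show that $r=s$. The annulus $F_j$ cuts its hemisphere into two parts. One part
meets $\Sigma_t$ where $y_j=1$, and the other where $y_j=0$. The upper half of the
neighborhood lies in one part and the lower half in the other. Opposite corners
therefore carry different values of $y_j$, that is, $r_j(y_j)=1$. If $j\in J_b$,
then $r_j\neq t_j=b_j$, and $r_j\neq w_j$ because $w_j(y_j)=0$ by (\ref{key}).
Hence $r_j=s_j$. The case $j\in J_w$ is symmetric.

So the immersed surface is a sphere whose double curves have the same paired tree
as $C$, and $C$ is realizable.
\end{proof}

\section{Proof of Proposition~\ref{annuli}}

\begin{proof}[Proof of Proposition~\ref{annuli}]
Let $n_j$ be the number of circles separating $C_j$ from $C_j'$, and number the
pairs so that $n_1\leq\cdots\leq n_m$. Suppose that a circle of $\cp_i$, $i\neq j$,
separates $C_j$ from $C_j'$. By Remark~\ref{reform}(a) so does the other circle of
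$\cp_i$. Then the path in the tree between the edges of $\cp_i$ is a proper part of
the path between the edges of $\cp_j$, so $n_i<n_j$. Consequently,
\begin{equation}\label{order}
\text{if $i>j$, then no circle of $\cp_i$ separates $C_j$ from $C_j'$.}
\end{equation}

First span the $2m$ circles by disjoint discs in the ball. To do so, remove from
the sphere a point off the circles. The discs which the circles bound in the
remaining plane are nested or disjoint, and we push their interiors into the ball,
each one deeper than those it contains.

Now for $j=1,\ldots,m$ in turn, we join the two discs of $\cp_j$ by a tube. At the
$j$-th step the other surfaces present are the annuli $F_i$ with $i<j$ and the
discs of the pairs $\cp_i$ with $i>j$. None of these separates $C_j$ from $C_j'$ in
the ball. For the annuli this is because $\cp_i\Subset\cp_j$ fails, and for the
discs it is (\ref{order}).

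Each of these disjoint surfaces cuts the ball in two, so the graph dual to them is
a tree. Hence any two different components of their complement are separated by
one of the surfaces. The two discs of $\cp_j$ therefore lie in the same component.
Join them by an embedded arc in the interior of this component. After passing to a
subarc and perturbing it, we may assume that it meets the two discs only at its
ends, transversally. Connecting the discs by a thin tube along this arc gives an
annulus $F_j$ bounded by $C_j\cup C_j'$ and disjoint from all the other surfaces.
\end{proof}

\begin{thebibliography}{STZ09}

\bibitem[Av12]{Av12}
S. Avvakumov, How do curved spheres intersect in 3-space?,
arXiv:1210.7361 (2012).

\bibitem[Bou87]{Bou87}
A. Bouchet, Isotropic systems, European J. Combin. {\bf 8} (1987), 231--244.

\bibitem[CR01]{CR01}
H. Crapo and P. Rosenstiehl, On lacets and their manifolds,
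Discrete Math. {\bf 233} (2001), 299--320.

\bibitem[De36]{De36}
M. Dehn, \"Uber kombinatorische Topologie, Acta Math. {\bf 67} (1936), 123--168.

\bibitem[FO99]{FO99}
H. de Fraysseix and P. Ossona de Mendez, On a characterization of Gauss codes,
Discrete Comput. Geom. {\bf 22} (1999), 287--295.

\bibitem[Ka16]{Ka16}
B. Kalm\'ar, Interlacement of double curves of immersed spheres,
Discrete Comput. Geom. {\bf 55} (2016), 550--570; arXiv:1704.05823.

\bibitem[Li04]{Li04}
G. Lippner, On double points of immersions of spheres,
Manuscripta Math. {\bf 113} (2004), 239--250.

\bibitem[LS03]{LS03}
S. Lins and V. Silva, On maps with a single zigzag, arXiv:math/0301053 (2003).

\bibitem[Ro76]{Ro76}
P. Rosenstiehl, Solution alg\'ebrique du probl\`eme de Gauss sur la permutation
des points d'intersection d'une ou plusieurs courbes ferm\'ees du plan,
C. R. Acad. Sci. Paris S\'er. A {\bf 283} (1976), 551--553.

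\bibitem[Se25]{Se25}
J. Seidel, An invariant for triple-point-free immersed spheres,
arXiv:2506.21130 (2025).

\bibitem[STZ09]{STZ09}
B. Shtylla, L. Traldi and L. Zulli, On the realization of double occurrence words,
Discrete Math. {\bf 309} (2009), 1769--1773; arXiv:0709.2933.

\end{thebibliography}
\end{document}
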